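\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ch}{\operatorname{Ch}}
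\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\hh}{\mathsf h}
\newcommand{\el}{\mathsf l}
\newcommand{\cc}{\mathsf c}
\newcommand{\JJ}{\mathsf J}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Conductivity tensors of two-dimensional quantum media:\\ a sharp cycloid law without gap or localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which pairs $(\sigma_H,\sigma_L)$ of Hall and longitudinal conductivities can occur in a two-dimensional system of independent electrons, at an arbitrary energy. The conductivities are those of Landauer--B\"uttiker theory with current-conserving voltage probes. For homogeneous media, such as magnetized differential systems, they reduce to the Kubo formulas. We assume no spectral gap, no localization and no independence of the disorder.

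We show that, in units of the conductance quantum,
\[
  \sigma_L^2+(\sigma_H-t)^2\ \ge\ \frac{\sin^2\pi t}{\pi^2}\qquad\text{for every }t\in\R .
\]
Thus $(\sigma_H,\sigma_L)$ lies on or above a cycloid with cusps at the integers, and no smaller closed set contains all such pairs. In particular $\dist(\sigma_H,\Z)\le\frac12(\pi\sigma_L)^{3/2}$, so that vanishing dissipation alone forces quantization, and $\sigma_L$ reaches $1/\pi$ at every transition between Hall plateaus. The exponent $\frac32$ and the constant $1/\pi$ are optimal. The proof rests on a version for normal matrices of Schur's majorization theorem: the currents of any scattering matrix are reproduced by a classical conductor whose local conductivities lie above the cycloid.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper considers the conductivity of a two-dimensional medium at energies where it need not be an insulator. The mathematical theory of the integer quantum Hall effect rests on an insulating hypothesis: the Hall conductivity is quantized when the energy lies in a spectral gap \cite{TKNN,ASS} or in a region of localized states \cite{BES,AG}. The same hypothesis underlies the bulk--interface correspondence. For general magnetized differential systems, Bal \cite{Bal} expresses the interface current through the Hall conductivities $J_\pm$ of the two bulks, at energies in a gap of both, and shows that $J$ jumps when a generalized Landau level crosses the energy.

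Results of this kind leave two questions open. The first is what the medium does during the jump. The second is whether quantization follows from what is measured, namely a small longitudinal conductivity, and with what accuracy. Scaling theories \cite{LLP,Khm} address both questions by drawing the pair $(\sigma_H,\sigma_L)$ in a half-plane, and they predict that the axis $\sigma_L=0$ can be approached only at the integers. We find the exact part of this half-plane that is accessible.

Outside a gap, a conductivity is defined only once a mechanism of dissipation is chosen. We use B\"uttiker's voltage probes \cite{Bu86,Bu88,DP}. Each cell of the medium is coupled with strength $\eta>0$ to a reservoir, whose voltage adjusts so that it draws no net current. The probes destroy phase coherence and conserve charge. At energy $E$, the scattering matrix between the reservoirs is
\begin{equation}\label{eq:S}
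  S=1-2i\eta\,(E+i\eta-H)^{-1},
\end{equation}
and the currents are given by the Landauer--B\"uttiker formula. In a homogeneous medium the voltages are linear in the position, and one recovers the Kubo formulas with broadening $\eta$.

Our main result (Theorems~\ref{thm:macro} and \ref{thm:main}) is that the resulting conductivities always satisfy
\begin{equation}\label{eq:law}
  \sigma_L^2+(\sigma_H-t)^2\ge\frac{\sin^2\pi t}{\pi^2}\qquad\text{for every }t\in\R .
\end{equation}
The unit is $e^2/2\pi\hbar$, and $\sigma_L$ is the geometric mean of the two principal longitudinal conductivities. The inequality says that $(\sigma_H,\sigma_L)$ lies on or above the cycloid traced by a circle of circumference one, and every point of that region is a limit of actual conductivities. The law holds for every $E$ and $\eta$, for lattice and continuum Hamiltonians with arbitrary disorder of arbitrary period, and in the infinite-volume limit of ergodic media (Theorem~\ref{thm:random}). It answers both questions. One has $\dist(\sigma_H,\Z)\le\frac12(\pi\sigma_L)^{3/2}$, and $\sigma_H$ cannot pass from one plateau to the next unless $\sigma_L$ reaches $1/\pi$, however small $\eta$ is (Corollary~\ref{cor:trans}). We do not treat interactions, and we make no claim on the spectral type of $H$.

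The region \eqref{eq:law} is not convex, and the law is false for disordered media if the voltages are not adjusted (Remark~\ref{rem:probes}). It therefore cannot be proved by averaging a local inequality. We proceed in two steps. The currents in two experiments are encoded in the diagonal of a normal matrix. We dilate this diagonal until it reaches the boundary of the set of possible diagonals. There a Lagrange multiplier produces a commuting matrix pencil, and half of its spectral curve is a classical conductor whose conductivity lies exactly on the cycloid. By induction, every scattering matrix is equivalent to a classical medium that obeys \eqref{eq:law} pointwise (Theorem~\ref{thm:medium}). For such a medium, the left-hand side of \eqref{eq:law} is the Jacobian of a monotone map, and the inequality survives the macroscopic limit.

\smallskip
\noindent\textbf{Related work and outline.} A change of the Hall conductivity forces a localization length to diverge \cite{BES,AG} and, for random Landau Hamiltonians, produces dynamical delocalization \cite{GKS}. These results concern the unitary dynamics and give no lower bound on a conductivity. For clean lattice models with conical band touchings, the conductivity at the transition is computed, with an adiabatic regularization, in \cite{MPP,FMG}. The value $1/\pi$ appears in model computations for a broadened Landau level \cite{AMU} and for Dirac fermions \cite{LFSG}. The semicircle of Dykhne and Ruzin \cite{DR} describes classical mixtures of two insulators and lies above the cycloid. When $S$ has only two eigenvalues, \eqref{eq:law} follows from the bound of the Chern number by the quantum metric; see \cite{MO}. We know of no earlier general inequality between $\sigma_L$ and the distance of $\sigma_H$ to the integers.

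Our second step follows the theory of classical Hall composites \cite{Milton}, and it uses standard ideas on divergence-free positive tensors \cite{Serre} and monotone maps \cite{AA}. Diagonals of Hermitian matrices are characterized by the Schur--Horn theorem \cite{Horn}. For normal matrices, an integer obstruction was found by Arveson \cite{Arv}, and the set of diagonals is star-shaped \cite{CT}. Spectral curves of commuting pencils are classical in operator theory \cite{LKMV} and for harmonic maps \cite{Hitchin}. Their interpretation as conductors, and Theorem~\ref{thm:diag}, appear to be new.

Section~\ref{sec:results} states the results, and section~\ref{sec:examples} gives examples and proves optimality. Section~\ref{sec:diag} constructs the equivalent medium and section~\ref{sec:macro} takes the macroscopic limit. Section~\ref{sec:bulk} proves the law for bulk operators, and section~\ref{sec:trans} treats transitions and random media.

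\smallskip
\noindent\textbf{Notation.} We write $\JJ=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$. For a vector field $\omega$ on $\R^2$ and a matrix $M$, $M:\nabla\omega=\sum_{i,k}M_{ik}\partial_k\omega_i$, so that $\JJ:\nabla\omega=\curl\omega$. The Lebesgue measure of a set $F$ is $|F|$, and $\norm\cdot_{\rm HS}$ is the Hilbert--Schmidt norm. For a real $2\times2$ matrix $\sigma$ with symmetric part $\sigma^{\rm s}\ge0$, we set $\sigma_H=\frac12(\sigma_{12}-\sigma_{21})$ and $\sigma_L=(\det\sigma^{\rm s})^{1/2}$.

\section{Setting and main results}\label{sec:results}
Section~\ref{sec:networks} treats finite scattering matrices and involves no Hamiltonian. Section~\ref{sec:bulkdef} defines the conductivity of a bulk operator and states the main result. Section~\ref{sec:ham} applies it to plateau transitions and to random media.

\subsection{Networks and the cycloid}\label{sec:networks}
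For $\phi\in[0,\pi]$, let
\begin{equation}\label{eq:cycloid}
  \hh(\phi):=\frac{\phi-\sin\phi\cos\phi}\pi,\qquad \el(\phi):=\frac{\sin^2\phi}\pi,
\end{equation}
and let $\cc$ be the $1$-periodic function on $\R$ with $\cc(\hh(\phi))=\el(\phi)$. Its graph is the cycloid.
\begin{lemma}[the cycloid]\label{lem:cycloid}
(a) The function $\cc$ is even and subadditive.
\\[1mm]
(b) For $l\ge0$, we have $l\ge\cc(h)$ if and only if $l^2+(h-t)^2\ge\pi^{-2}\sin^2\pi t$ for all $t\in\R$.
\\[1mm]
(c) If $l\ge\cc(h)$, then $\dist(h,\Z)\le\frac12(\pi l)^{3/2}$. In particular, $l\ge1/\pi$ when $h\in\frac12+\Z$.
\end{lemma}
The proof is in section~\ref{sec:examples}. We say that $\sigma$ \emph{obeys the cycloid law} if $\sigma^{\rm s}\ge0$ and $\sigma_L\ge\cc(\sigma_H)$, which by (b) is \eqref{eq:law}.

A \emph{network} consists of finitely many terminals $x$, each with a finite-dimensional space $\cH_x$ of channels, and of a unitary matrix $S=(S_{xy})$ on $\bigoplus_x\cH_x$. Real voltages $V_x$ produce the currents
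\begin{equation}\label{eq:LB}
  I_x(V):=\sum_yT_{xy}(V_x-V_y),\qquad T_{xy}:=\norm{S_{xy}}_{\rm HS}^2 .
\end{equation}
A probe is a terminal whose voltage is such that its current vanishes. A conductivity tensor requires two experiments $V_1,V_2$. We record them as points $z_x=(V_{1,x},V_{2,x})\in\R^2$ and vectors $I_x=(I_x(V_1),I_x(V_2))\in\R^2$.
\begin{definition}[admissible media]\label{def:medium}
A \emph{medium} is a compactly supported field $A=D+\psi\JJ$ on $\R^2$, where $D$ is a finite measure with values in the nonnegative symmetric matrices and $\psi\in L^1(\R^2;\R)$. We write $\ip A{\nabla\omega}=\int dD:\nabla\omega+\int\psi\curl\omega$. The medium is \emph{admissible} if the density $D^{\rm ac}$ of the absolutely continuous part of $D$ satisfies $(\det D^{\rm ac})^{1/2}\ge\cc(\psi)$ almost everywhere.
\end{definition}
\begin{theorem}[equivalent medium]\label{thm:medium}
For every network and every choice of the $z_x\in\R^2$, there is an admissible medium $A$, supported in the convex hull of the $z_x$, such that
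\[
  \ip A{\nabla\omega}=\sum_xI_x\cdot\omega(z_x)\qquad\text{for all }\omega\in C^\infty(\R^2;\R^2).
\]
\end{theorem}
The proof is given in section~\ref{sec:diag}. The identity says that $A$ is a classical conductivity field on the plane of voltages, for which the two coordinates are the potentials created by the sources $I_x$. Probes carry no source and leave no trace in it.

Consider now a sample occupying a region $\Omega$, with any number of probes inside and with contacts along $\partial\Omega$. In the $i$-th experiment, each contact is held at the $i$-th coordinate of its position. The sample has macroscopic conductivity $\sigma$ if its currents approach those of a uniform conductor.
\begin{theorem}[macroscopic samples]\label{thm:macro}
Let $\Omega\subset\R^2$ be bounded, open and convex, and let $\sigma$ be a real matrix. Consider a sequence of networks with voltages $z^n_x$ and currents $I^n_x$ such that $\max_x\dist(z^n_x,\Omega)\to0$ and
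\begin{equation}\label{eq:macro}
  \sum_{z^n_x\in F}|I^n_x|\to0,\qquad \sum_xI^n_x\cdot\omega(z^n_x)\to\int_\Omega\sigma^T:\nabla\omega
\end{equation}
for every compact $F\subset\Omega$ and every smooth $\omega$. Then $\sigma$ obeys the cycloid law.
\end{theorem}
The proof is given in section~\ref{sec:macro}. Nothing is assumed on the scattering matrices except unitarity.

\subsection{Bulk conductivities and the main result}\label{sec:bulkdef}
Let $\cH=\bigoplus_{x\in\Z^2}\cH_x$, with separable spaces $\cH_x$ and projections $p_x$. In the continuum, $\cH_x=L^2(x+[0,1)^2;\C^n)$. We fix a period $L\in\mathbb N$, the cell $C_L=[0,L)^2\cap\Z^2$, and unitaries $t_n$, $n\in L\Z^2$, such that $t_np_xt_n^*=p_{x+n}$ and $t_nt_m$ is a scalar multiple of $t_{n+m}$. Magnetic translations with any flux qualify. An operator is \emph{periodic} if it commutes with all $t_n$. Periodic block matrices with
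\[
  \norm M_2^2:=L^{-2}\sum_{x\in C_L}\sum_{y\in\Z^2}\norm{M_{xy}}^2_{\rm HS}<\infty
\]
form a Hilbert space $\cL^2$, with inner product $\cT(M'M^*)$, where $\cT$ is the trace per unit area. Bounded periodic operators act on $\cL^2$ by left and right multiplication. With $X_j=\sum_xx_jp_x$, we denote by $\cA$ the algebra of bounded periodic $M$ such that $[M,X_1],[M,X_2]\in\cL^2$.

A \emph{voltage} of slope $e\in\R^2$ is a real function $V$ on $\Z^2$ such that $V_x-e\cdot x$ is $L$-periodic. We identify it with $\sum_xV_xp_x$. For $K=K^*\in\cA$, let $S_\tau=e^{i\tau K}$, $S=S_1$, and
\begin{equation}\label{eq:delta}
  \delta_\tau V:=[S_\tau,V]S_\tau^*=i\int_0^\tau S_s[K,V]S_s^*\,ds\in\cL^2 .
\end{equation}
The currents $I_x(V)$ are defined by \eqref{eq:LB}, and the \emph{conductance form} is
\begin{equation}\label{eq:B}
  \cB(V',V):=\frac12\cT(\delta_1V'\,\delta_1V)-\frac i2\int_0^1\cT\bigl(K[\delta_\tau V',\delta_\tau V]\bigr)\,d\tau .
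\end{equation}
It is real, its first term is symmetric and its second term is antisymmetric. For a finite network, the same expression with $\Tr$ in place of $\cT$ equals $\sum_xV'_xI_x(V)$ (Lemma~\ref{lem:green}), so that $\cB$ is the Landauer--B\"uttiker form per unit area.
\begin{hypothesis}[{\bf P}]
The operator $K\in\cA$ is self-adjoint, and the constants are the only periodic voltages that commute with $S$.
\end{hypothesis}
The second condition says that the probes form a connected network. Under (P), there is a voltage $V_j$ of slope $e_j$ with $I_x(V_j)=0$ for all $x$, unique up to a constant (section~\ref{sec:bulk}). The \emph{conductivity tensor} is
\begin{equation}\label{eq:sigma}
  \sigma_{ij}:=\cB(X_i,V_j)=\cB(V_i,V_j).
\end{equation}
\begin{theorem}[cycloid law]\label{thm:main}
(a) Under (P), the tensor \eqref{eq:sigma} obeys the cycloid law.
\\[1mm]
(b) Every pair $(h,l)$ with $l\ge\cc(h)$ is a limit of pairs $(\sigma_H,\sigma_L)$ of operators satisfying (P).
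\end{theorem}
Part (a) is proved in section~\ref{sec:bulk} and part (b) in section~\ref{sec:examples}. Since $L$ is arbitrary, the cell $C_L$ may contain any configuration of disorder.

\subsection{Plateau transitions and random media}\label{sec:ham}
\begin{hypothesis}[{\bf H}]
The operator $H$ is self-adjoint and periodic, its Cayley transform $U=(H-i)(H+i)^{-1}$ belongs to $\cA$, and the constants are the only periodic voltages that commute with $U$. A reference energy $\alpha_0\notin\spec H$ is fixed.
\end{hypothesis}
With $P_\alpha=\mathbf 1_{(-\infty,\alpha)}(H)$, we set
\begin{equation}\label{eq:KE}
  K_{E,\eta}:=2\pi\bigl(f_{E,\eta}(H)-P_{\alpha_0}\bigr),\qquad f_{E,\eta}(\lambda):=\frac12-\frac1\pi\arctan\frac{\lambda-E}\eta .
\end{equation}
Then $e^{iK_{E,\eta}}$ is the scattering matrix \eqref{eq:S}, and (P) holds. We write $\sigma(E,\eta)$ for the tensor \eqref{eq:sigma}. Its Hall part is measured from the plateau at $\alpha_0$. When $H$ is bounded below, we take $\alpha_0$ below the spectrum, and there is no offset. For a projection $Q\in\cA$, let $\Ch(Q):=2\pi i\,\cT(Q[[Q,X_1],[Q,X_2]])$ be its Kubo--Chern number.
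\begin{corollary}[quantization and transitions]\label{cor:trans}
Assume (H).
\\[1mm]
(a) The tensor $\sigma(E,\eta)$ is continuous on $\R\times(0,\infty)$ and obeys the cycloid law. The integer nearest to $\sigma_H$ is constant on each connected component of $\{\sigma_L<1/\pi\}$. If $\sigma_L(E,\eta)\to0$ as $\eta\to0$ at some energy $E$, then $\sigma_H(E,\eta)$ converges to an integer.
\\[1mm]
(b) Let $\alpha_1>\alpha_0$, $\alpha_1\notin\spec H$, and $\nu=\Ch(P_{\alpha_1}-P_{\alpha_0})$. For $\eta\le\eta_0$,
\[
  \sigma_L(\alpha_j,\eta)\le C\eta^2,\qquad |\sigma_H(\alpha_0,\eta)|+|\sigma_H(\alpha_1,\eta)-\nu|\le C\eta^3 .
\]
The constants $\eta_0>0$ and $C$ depend only on the $\alpha_j$, on their distances to $\spec H$ and on the norms $\norm{[U,X_j]}_2$, and not on $L$.
\\[1mm]
(c) If $\nu\ne0$ in (b), then $\max_{\alpha_0\le E\le\alpha_1}\sigma_L(E,\eta)\ge1/\pi$ for every $\eta\le\eta_0$.
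\end{corollary}

For random media, let $\Xi\subset\R$ be compact and let $\mathbb P$ be any translation-invariant ergodic probability measure on $\Xi^{\Z^2}$. For a configuration $\xi$, let $H_\xi=H_0+v_\xi$ be one of the following operators.
\\[1mm]
(i) On $\ell^2(\Z^2;\C^n)$, $H_0$ has finite range, commutes with the magnetic translations of $\Z^2$ and has nonzero nearest-neighbor blocks, and $v_\xi=\sum_x\xi_xp_x$.
\\[1mm]
(ii) On $L^2(\R^2)$, $H_0$ is the Landau Hamiltonian and $v_\xi=\sum_x\xi_xv(\cdot-x)$, with $v$ real, bounded and compactly supported.
\\[1mm]
We denote by $\xi^L$ the periodic extension of $\xi|_{C_L}$, and by $\sigma^L(E,\eta)$ the conductivity of $H_{\xi^L}$.
\begin{theorem}[random media]\label{thm:random}
Almost surely, $\sigma^L(E,\eta)$ converges as $L\to\infty$, for all $E$ and $\eta>0$, to a deterministic tensor $\sigma^\infty(E,\eta)$, which has the properties of Corollary~\ref{cor:trans}(a). If $\dist(\alpha_1,\spec H_0)>\sup_\xi\norm{v_\xi}$ and the Fermi projection of $H_0$ at $\alpha_1$ has a nonzero Chern number, then
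\[
  \max_{\alpha_0\le E\le\alpha_1}\sigma_L^\infty(E,\eta)\ge1/\pi\qquad\text{for all sufficiently small }\eta>0 .
\]
\end{theorem}
Both results are proved in section~\ref{sec:trans}. The law itself holds at every disorder strength. The gaps at $\alpha_0$ and $\alpha_1$ serve only to identify two different plateaus.

\section{Computation of the conductivities and examples}\label{sec:examples}
\begin{proof}[Proof of Lemma~\ref{lem:cycloid}]
We have $\hh(\pi-\phi)=1-\hh(\phi)$, $\el(\pi-\phi)=\el(\phi)$ and $d\el/d\hh=\cot\phi$. Hence $\cc(h)$ is a concave nondecreasing function of $\dist(h,\Z)$ that vanishes at $0$, which gives (a). In (b), we may assume $h=\hh(\phi)$. With $s=\phi-\pi t$,
\[
  \pi^2\bigl(\el(\phi)^2+(\hh(\phi)-t)^2\bigr)-\sin^2\pi t=s^2-s\sin2\phi+\sin^2\phi-\sin^2(\phi-s).
\]
The right-hand side is convex in $s$ and vanishes with its derivative at $s=0$. Its minimum is therefore $0$, and (b) follows. For $\phi\le\frac\pi2$, we have $\hh(\phi)=\frac2\pi\int_0^{\sin\phi}r^2(1-r^2)^{-1/2}dr\le\frac12\sin^3\phi$, which gives (c).
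\end{proof}

For homogeneous media, the probes disappear from the statement.
\begin{proposition}[homogeneous bulks]\label{prop:homog}
Let $K$ be bounded and self-adjoint on $L^2(\R^2;\C^n)$ and commute with all magnetic translations of a constant field, which may vanish. Assume that its kernel satisfies $\int|K(u,0)|^2(|u|+|u|^2)\,du<\infty$ off the diagonal. Let $\sigma^{\rm Kubo}_{ij}=\cB(u_i,u_j)$ be given by \eqref{eq:B} with the position operators $u_1,u_2$. Then $\sigma^{\rm Kubo}$ is a limit of tensors \eqref{eq:sigma} and obeys the cycloid law.
\end{proposition}
\begin{proof}
Use cells of side $\epsilon$ and $L=1$; the tensor \eqref{eq:sigma} does not depend on the unit of length. Periodic voltages are then constant, so that (P) holds and $V_j=\epsilon\lfloor u_j/\epsilon\rfloor$. The mean square of the increment of $u_j-V_j$ under a displacement $u$ is at most $\epsilon|u|$. Hence $\norm{[K,u_j-V_j]}_2^2\le\epsilon\int|K(u,0)|^2|u|\,du\to0$. By \eqref{eq:delta} and \eqref{eq:B}, the tensors converge, and Theorem~\ref{thm:main}(a) applies.
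\end{proof}
For $K=K_{E,\eta}$, we have $\sigma^{\rm Kubo}_{jj}=2\eta^2\norm{[(E+i\eta-H)^{-1},u_j]}_2^2$, which is the Kubo--Greenwood formula. If $K=\theta Q$ for a projection $Q$, then $\delta_\tau V=(e^{i\tau\theta}-1)QV(1-Q)+{\rm h.c.}$, and
\begin{equation}\label{eq:proj}
  \cB(V',V)=(1-\cos\theta)\,\cT\bigl([Q,V'][Q,V]^*\bigr)+(\theta-\sin\theta)\,i\,\cT\bigl(Q[[Q,V'],[Q,V]]\bigr).
\end{equation}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $Q$ project onto the lowest Landau level at a field $B>0$. Then $|Q(u,0)|=\frac B{2\pi}e^{-B|u|^2/4}$, so that $\cT([Q,u_i][Q,u_j]^*)=\delta_{ij}/2\pi$, and the Chern number is $1$. By \eqref{eq:proj}, $K=\theta Q$ has $\sigma^{\rm s}=\frac{1-\cos\theta}{2\pi}\,{\rm Id}$ and $\sigma_H=\frac{\theta-\sin\theta}{2\pi}$. As $\theta$ ranges over $\R$, this is the whole cycloid. The tensor $\sigma^{\rm Kubo}$ is additive under direct sums. Adding copies of $\theta'Q\oplus(-\theta'Q)$ raises $\sigma_L$ by any prescribed amount and leaves $\sigma_H$ unchanged. Proposition~\ref{prop:homog} concludes.
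\end{proof}

\begin{examples}
\emph{Dirac operators.} For $H=D_1\sigma_1+D_2\sigma_2+M\sigma_3$, $M\ne0$, and $E=\alpha_0=0$, integration over the momentum gives $\sigma_L=\el(\phi)$ and $|\sigma_H|=\hh(\phi)$ with $\tan\phi=\eta/|M|$. Equality holds in the law for every $\eta$, and $\sigma_L\to1/\pi$ as $M\to0$.
\\[2mm]
\emph{Magnetized differential systems.} Let $H$ be a bulk operator of \cite{Bal}, elliptic or not, at a field $B\ne0$. Let $\alpha_0<\alpha_1$ avoid the generalized Landau levels and lie in one component of the complement of the flat-band set. By \cite[Thms.~2.5 and 2.6]{Bal} and their proofs, there are finitely many levels in between, and their eigenfunctions in the reduced model are in the Schwartz class. For a smooth $\varphi$ equal to $0$ below $\alpha_0$ and to $1$ above $\alpha_1$, Proposition~\ref{prop:homog} therefore applies to $K=2\pi(1-\varphi(H)-P_{\alpha_0})$. Here $S^*=e^{2\pi i\varphi(H)}$ is the unitary that defines the interface index in \cite{Bal}, but $\varphi'$ is no longer supported in a gap. As the step of $\varphi$ moves from $\alpha_0$ to $\alpha_1$, $\sigma_H$ moves from $0$ to $J(\alpha_1)-J(\alpha_0)$ and stays on or above the cycloid.
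\\[2mm]
\emph{Bloch Hamiltonians.} For $L=1$ and no field, $S$ is a map from the Brillouin torus to $U(n)$. Then $\sigma^{\rm s}_{ij}=\frac1{8\pi^2}\int\Tr(\partial_iS\,\partial_jS^*)$, and $\sigma_H$ is the Wess--Zumino term of $S$. In this case the law is an isoperimetric inequality in $U(n)$, and the cycloid is the isoperimetric profile of the sphere $SU(2)$.
\end{examples}
\begin{remark}[role of the probes]\label{rem:probes}
In \eqref{eq:sigma}, $V_j$ cannot be replaced by $X_j$. Let $Q$ be a translation-invariant lattice projection with exponentially decaying blocks and $\Ch(Q)=1$, let $p$ project onto the left half of every period cell, and let $K=2\pi\,pQp$. Up to boundary terms, $\cB(X_i,X_j)$ is half of its value for $2\pi Q$. As $L\to\infty$, its symmetric part tends to $0$ and its Hall part to $\frac12$. Linear voltages ignore the currents carried by the interfaces, and the probes restore them.
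\end{remark}

\section{Diagonals of normal matrices and the equivalent medium}\label{sec:diag}
This section proves Theorem~\ref{thm:medium}. We identify a normal matrix $W_1+iW_2$ with the pair $W=(W_1,W_2)$ of commuting Hermitian matrices, so that its eigenvalues and diagonal entries are points of $\R^2$. We introduce a relation $\prec$ between lists of points, prove that a commuting pencil produces an instance of it, and deduce by induction that it holds between the diagonal and the spectrum of every normal matrix.

For two lists $d$ and $z$ of $N$ points of $\R^2$, we write $d\prec z$ if there are an admissible medium $A$ and piecewise $C^1$ paths $\gamma_1,\dots,\gamma_N$, all supported in $\conv z$, such that the list of starting points is $d$, the list of endpoints is $z$ up to order, and
\begin{equation}\label{eq:prec}
  \ip A{\nabla\omega}=\sum_j\int_{\gamma_j}\omega\cdot da\qquad\text{for all smooth }\omega .
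\end{equation}
For $\omega$ the gradient of a convex function, \eqref{eq:prec} gives the usual majorization. The cycloid constrains the other fields $\omega$.
\begin{lemma}\label{lem:prec}
(a) Sums of admissible media are admissible. The relation $\prec$ is transitive and is preserved by taking unions of lists.
\\[1mm]
(b) If $d\prec z$, then \eqref{eq:prec} holds, for some admissible $A$ supported in $\conv z$, with $\gamma_j$ the segment from $d_j$ to $z_j$.
\\[1mm]
(c) If $m\in\R^2$, $\sum_jv_j=0$ and $0\le\tau_0\le\tau_1$, then $(m+\tau_0v_j)_j\prec(m+\tau_1v_j)_j$.
\end{lemma}
\begin{proof}
(a) The function $\det^{1/2}$ is superadditive on nonnegative $2\times2$ matrices, and $\cc$ is subadditive. For the remaining statements, we add the media and concatenate the paths.

(b) Two systems of paths with the same starting points and endpoints differ by a cycle. The integral of $\omega$ over this cycle is $\int n\curl\omega$, where the winding number $n$ is integrable, integer-valued and supported in $\conv z$. Adding $n$ to $\psi$ does not change $\cc(\psi)$.

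(c) Take radial segments. Since $\sum_jv_j\cdot\omega(m)=0$,
\[
  \sum_j\int_{\tau_0}^{\tau_1}v_j\cdot\omega(m+\tau v_j)\,d\tau=\sum_j\int_{\tau_0}^{\tau_1}\!\!\int_0^\tau v_jv_j^T:\nabla\omega(m+sv_j)\,ds\,d\tau .
\]
This is \eqref{eq:prec} with $\psi=0$ and $D\ge0$.
\end{proof}

\begin{proposition}[the spectral curve as a conductor]\label{prop:pencil}
Let $W$ and $Y$ be pairs of Hermitian $N\times N$ matrices such that $W_1+\lambda Y_1$ and $W_2+\lambda Y_2$ commute for all $\lambda\in\C$. Then the compression of $W$ to each joint eigenspace of $Y$ is normal, and the list $e$ of all eigenvalues of these compressions satisfies $e\prec\spec W$.
\end{proposition}
\begin{proof}
\emph{Step 1: the curve.} The two pencils can be triangularized simultaneously over the algebraic closure of $\C(\lambda)$. Their joint eigenvalues are thus $N$ algebraic functions of $\lambda$ with values in $\C^2$. Let $\Sigma$ be the disjoint union of the compact Riemann surfaces of these functions, each repeated according to its multiplicity. Then $\lambda:\Sigma\to\C\cup\{\infty\}$ has degree $N$, and there is a meromorphic $\ba:\Sigma\to\C^2$ whose values on the fiber over a finite $\lambda$ are the joint eigenvalues of $W+\lambda Y$.

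For real $\lambda$, the pencils are Hermitian. By Rellich's theorem \cite[\S II.6.1]{Kato}, their eigenvalues are holomorphic functions of $\lambda$ near the real axis and are real on it. The same holds for the joint eigenvalues $\bb=\nu\ba$ of $Y+\nu W$ near $\nu=1/\lambda=0$. Hence $\lambda$ is unramified over $\R\cup\{\infty\}$, and the closure $\Sigma_+$ of $\{\Im\lambda>0\}$ is a compact surface with smooth boundary.

Let $e_j=\bb_j'(0)$, where $\bb_j$ are the $N$ branches at $\nu=0$. Let $W'$ be the compression of $W$ to the joint eigenspace of $Y$ with eigenvalue $y$. For generic $\zeta\in\R^2$, this is an eigenspace of $\zeta\cdot Y$. By first-order perturbation theory, the eigenvalues of $\zeta\cdot W'$ are the numbers $\zeta\cdot e_j$ with $\bb_j(0)=y$. This is a polynomial identity between characteristic polynomials, so that it holds for all $\zeta\in\C^2$. Taking $\zeta=(1,0),(0,1),(1,i)$, we find that $W_1'+iW_2'$ has the eigenvalues $e_j$ and that $\norm{W_1'+iW_2'}_{\rm HS}^2=\sum|e_j|^2$. By the equality case of Schur's inequality, it is normal.

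\emph{Step 2: the voltage.} In the interior of $\Sigma_+$, write $\lambda=\alpha+i\beta=|\lambda|e^{i\phi}$ with $0<\phi<\pi$, and define $z,y\in\R^2$ by
\[
  \ba=z+\lambda y .
\]
Near the finite part of the boundary, $y=\Im\ba/\Im\lambda$ and $z=\ba-\lambda y$ are smooth up to the boundary, because $\ba$ is holomorphic in $\lambda$ and real on the real axis. Near $\lambda=\infty$, the same is true of $z=\Im\bb/\Im\nu$. Thus $z:\Sigma_+\to\R^2$ is smooth. Its values over $\lambda=0$ are the eigenvalues of $W$, and its values over $\lambda=\infty$ are the $e_j$. If $w$ is a unit joint eigenvector at an interior point, then $\ba=\ip w{Ww}+\lambda\ip w{Yw}$, so that $z=\ip w{Ww}\in\conv\spec W$.

\emph{Step 3: the current.} Let $*$ be the Hodge star on real $1$-forms, with $*\,d\Re f=d\Im f$ for holomorphic $f$. Since $\ba$ and $\lambda$ are holomorphic, $dz+\lambda\,dy=d\ba-y\,d\lambda$ is of type $(1,0)$. Therefore, componentwise,
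\[
  dz=-(\alpha+\beta*)\,dy,\qquad dy=|\lambda|^{-2}(-\alpha+\beta*)\,dz,\qquad d\phi=|\lambda|^{-2}(\alpha+\beta*)\,d\beta .
\]
The map $\alpha+\beta*$ has determinant $|\lambda|^2$ on each cotangent plane, so that $d\phi\wedge dz=-d\beta\wedge dy$. Hence the $\R^2$-valued form
\begin{equation}\label{eq:current}
  j:=\frac1\pi\bigl(\beta\,dy+\phi\,dz\bigr)=\el(\phi)\,{*dz}+\hh(\phi)\,dz
\end{equation}
is closed. In other words, $z$ is a pair of potentials for the conductor on $\Sigma_+$ with longitudinal conductivity $\el(\phi)$ and Hall conductivity $\hh(\phi)$.

We apply Stokes' theorem to $\sum_i\omega_i(z)\,j_i$, after removing small half-disks around the points over $0$ and $\infty$. The form $j$ is bounded by \eqref{eq:current}, so that the half-circles do not contribute in the limit. On the boundary, $j=0$ for $\lambda>0$ and $j=dz$ for $\lambda<0$. We obtain
\begin{equation}\label{eq:stokes}
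  \int_{\Sigma_+}\Bigl(\el(\phi)\sum_{i,k}\partial_k\omega_i(z)\,dz_k\wedge{*dz_i}+\hh(\phi)\,\curl\omega(z)\,dz_1\wedge dz_2\Bigr)=\sum_{j=1}^N\int_{\gamma_j}\omega\cdot da ,
\end{equation}
where the $\gamma_j$ are the images under $z$ of the $N$ lifts of $[-\infty,0]$. They run from the list $e$ to the list $\spec W$.

\emph{Step 4: admissibility.} Let $D_{ik}$ be the image under $z$ of the measure $\el(\phi)\,dz_k\wedge{*dz_i}$, so that $D\ge0$. For a regular value $a$ outside $z(\partial\Sigma_+)$, let
\[
  \psi(a):=\sum_{z(p)=a}\hh(\phi(p))\,\sgn\det\nabla z(p).
\]
By Sard's theorem and the area formula, $\psi\in L^1$ and \eqref{eq:stokes} is \eqref{eq:prec} for $A=D+\psi\JJ$. The regular points of $z$ contribute to $D$ the density $\sum_{z(p)=a}\el(\phi)\,\nabla z\nabla z^T/|\det\nabla z|$, computed in conformal coordinates. Each term has determinant $\el(\phi(p))^2$. By Lemma~\ref{lem:cycloid}(a),
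\[
  (\det D^{\rm ac}(a))^{1/2}\ge\sum_{z(p)=a}\el(\phi(p))=\sum_{z(p)=a}\cc\bigl(\pm\hh(\phi(p))\bigr)\ge\cc(\psi(a)).\qedhere
\]
\end{proof}

\begin{theorem}[diagonals of normal matrices]\label{thm:diag}
The diagonal $d$ of a normal matrix $W$ satisfies $d\prec\spec W$.
\end{theorem}
\begin{proof}
We argue by induction on the size $N$, the case $N=1$ being trivial. Let $\mathcal D$ be the compact set of diagonals of the matrices unitarily equivalent to $W$. It lies in the affine space $\mathbb A$ of lists with centroid $m=\Tr W/N$. Write $d_j=m+\tau_0v_j$ with $\tau_0\ge0$, $v\ne0$ and $\sum_jv_j=0$. Let $\tau_1\ge\tau_0$ be the largest number such that $d'=(m+\tau_1v_j)_j$ belongs to $\mathcal D$, and let $W'$ be unitarily equivalent to $W$ with diagonal $d'$. By Lemma~\ref{lem:prec}(c), $d\prec d'$.

The point $d'$ is not interior to $\mathcal D$ in $\mathbb A$. By the implicit function theorem, the linear map $M\mapsto\operatorname{diag}(i[M,W'])$, from the Hermitian matrices to the tangent space of $\mathbb A$, is not onto. Hence there are real diagonal matrices $\Lambda_1,\Lambda_2$, not both scalar, such that $\sum_k\Tr(\Lambda_k[M,W'_k])=0$ for all $M$. This means that
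\[
  [W_1',\Lambda_1]+[W_2',\Lambda_2]=0 .
\]
With $Y=(-\Lambda_2,\Lambda_1)$, the pencils $W_1'+\lambda Y_1$ and $W_2'+\lambda Y_2$ therefore commute. Proposition~\ref{prop:pencil} gives $e\prec\spec W$, where $e$ lists the eigenvalues of the compressions of $W'$ to the joint eigenspaces of $Y$. These eigenspaces are spanned by coordinate vectors and have dimension less than $N$. The compressions are normal, and their diagonals together form $d'$. By the induction hypothesis $d'\prec e$, and transitivity concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:medium}]
Choose an orthonormal basis of each $\cH_x$, and let $z_j=z_x$ for the basis vectors $j$ of $\cH_x$. Let $Z$ be the diagonal matrix of the $z_j$, let $d$ be the diagonal of $SZS^*$, and let $w_j=z_j-d_j$. By unitarity, $I_x=\sum_{j\in\cH_x}w_j$. Theorem~\ref{thm:diag} and Lemma~\ref{lem:prec}(b) give an admissible medium with
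\[
  \ip A{\nabla\omega}=\sum_j\int_0^1w_j\cdot\omega(d_j+sw_j)\,ds=\sum_jw_j\cdot\omega(z_j)-\sum_j\int_0^1s\,w_jw_j^T:\nabla\omega(d_j+sw_j)\,ds .
\]
The last sum is the action of a medium with $\psi=0$. Adding this medium to $A$ proves the theorem.
\end{proof}

\section{The macroscopic limit}\label{sec:macro}
This section proves Theorem~\ref{thm:macro}. Where a medium has no sources, its cofactor matrix is the gradient of a monotone map, whose Jacobian is bounded below by admissibility. We show that the image of this map is asymptotically contained in a linear image of $\Omega$, and we compare the areas.

\begin{proof}[Proof of Theorem~\ref{thm:macro}]
Let $A_n=D_n+\psi_n\JJ$ be the media of Theorem~\ref{thm:medium}, and let $M=\sigma^T=\sigma^{\rm s}+\sigma_H\JJ$. Taking for $\omega$ the gradient of a convex quadratic function in \eqref{eq:macro} shows that $\sigma^{\rm s}\ge0$. Fix $t\in\R$ and let $r=|\sin\pi t|/\pi$. We must prove that $\det(M-t\JJ)\ge r^2$. Adding $\epsilon\mathbf 1_\Omega\,{\rm Id}$ to $D_n$ and $\epsilon\,{\rm Id}$ to $M$, and letting $\epsilon\to0$ at the end, we may assume that $\sigma^{\rm s}>0$.

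\emph{Step 1: removal of the interior sources.} By \eqref{eq:macro} and a diagonal argument, there are open convex sets $\Omega_n$ exhausting $\Omega$ such that $\sum_{z^n_x\in\Omega_n}|I^n_x|\to0$. For a source $I\ne0$ at $z\in\Omega_n$, let $z+s_*I$, $s_*>0$, be the point where its line of action leaves $\Omega$. Then
\[
  I\cdot\omega(z+s_*I)-I\cdot\omega(z)=\int_0^{s_*}II^T:\nabla\omega(z+sI)\,ds .
\]
Adding these nonnegative measures to $D_n$ moves the sources to $\partial\Omega$. The $A_n$ remain admissible, their rows are now divergence-free in $\Omega_n$, and still $\ip{A_n}{\nabla\omega}\to\int_\Omega M:\nabla\omega$.

\emph{Step 2: the limit.} The choice $\omega(a)=a$ shows that the masses of $D_n$ are bounded. Along a subsequence, $D_n$ converges weakly to some $D\ge0$. Since every smooth function is a curl, $\psi_n$ then converges to a distribution $\psi$. Both limits are supported in $\bar\Omega$, and the field
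\[
  \hat A:=D+\psi\JJ+\mathbf 1_{\R^2\setminus\Omega}M-t\JJ
\]
has divergence-free rows on $\R^2$. A matrix field $A$ on a convex set has divergence-free rows if and only if its cofactor matrix $\JJ A\JJ^T$ is the gradient of an $\R^2$-valued distribution. Passing to the cofactor matrix preserves the determinant and the positivity of the symmetric part. We thus have $\JJ\hat A\JJ^T=\nabla\Phi$, where $\nabla\Phi$ has a nonnegative symmetric part. We normalize $\Phi$ by
\[
  \Phi(a)=M'a\quad\text{for }a\notin\bar\Omega,\qquad M':=\JJ(M-t\JJ)\JJ^T .
\]
Likewise, $\JJ(A_n-t\JJ)\JJ^T=\nabla\Phi_n$ on $\Omega_n$, and the constants can be chosen so that $\Phi_n\to\Phi$ as distributions on $\Omega$.

\emph{Step 3: a lower bound on the area.} Let $F\subset\Omega$ be compact. Mollifying $\Phi_n$ at scale $\rho$ gives a smooth monotone map, whose Jacobian is nonnegative. As $\rho\to0$, this Jacobian converges almost everywhere to $\det D_n^{\rm ac}+(\psi_n-t)^2$, which is at least $r^2$ by Lemma~\ref{lem:cycloid}(b). By Fatou's lemma, there are $\rho_n\to0$ such that the mollifications $\Psi_n$ at scale $\rho_n$ satisfy $\int_F\det\nabla\Psi_n\ge r^2|F|-1/n$. They still converge to $\Phi$ as distributions on $\Omega$.

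A smooth monotone map $\Psi$ is injective on the set where its Jacobian is positive. Indeed, suppose that $\Psi(a)=\Psi(a')$, $a\ne a'$, and $\det\nabla\Psi(a)>0$. For small $s>0$, there is $a''$ near $a$ with $\Psi(a'')=\Psi(a')+s(a'-a)$, and then $(\Psi(a'')-\Psi(a'))\cdot(a''-a')<0$, a contradiction. Therefore
\begin{equation}\label{eq:lower}
  |\Psi_n(F)|\ge r^2|F|-1/n .
\end{equation}

\emph{Step 4: localization of the image.} Let $a_n\in F$ converge to $a$ along a subsequence, and let $b_n=\Psi_n(a_n)$. For $0\le\chi\in C_c^\infty(\Omega)$ and $n$ large, monotonicity gives
\[
  \int\chi(a')\,(\Psi_n(a')-b_n)\cdot(a'-a_n)\,da'\ge0 .
\]
Taking four bumps $\chi$ around $a$, one in each coordinate direction, we see that $b_n$ is bounded. If $b$ is a limit point, then the distribution $g(a'):=(\Phi(a')-b)\cdot(a'-a)$ is nonnegative on $\Omega$. On the whole plane,
\[
  (a'-a)\cdot\nabla g-g=(a'-a)\cdot\nabla\Phi\,(a'-a)\ge0 ,
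\]
so that $s^{-1}g(a+s(\cdot-a))$ is nondecreasing in $s>0$. It is nonnegative on any given ball for $s$ small. Hence $g\ge0$ on $\R^2$.

Suppose that $b=M'a''$ with $a''\notin\bar\Omega$. For small $s>0$, the point $a'=a''-s(a''-a)$ lies outside $\bar\Omega$, and $g(a')=-s(1-s)\,(a''-a)\cdot M'(a''-a)<0$. This is a contradiction, so that $b\in M'\bar\Omega$. Thus every neighborhood of $M'\bar\Omega$ contains $\Psi_n(F)$ for $n$ large. With \eqref{eq:lower}, we obtain $r^2|F|\le|\Omega|\det M'$. Letting $F$ exhaust $\Omega$ gives $\det(M-t\JJ)=\det M'\ge r^2$.
\end{proof}

\section{The bulk conductivity}\label{sec:bulk}
This section proves Theorem~\ref{thm:main}(a). We reduce to operators of finite range and finite block rank, identify $\cB$ with the Landauer--B\"uttiker form, and apply Theorem~\ref{thm:macro} to large boxes.

\smallskip
\noindent\textbf{Approximation.} Choose finite-rank projections $\pi_x^n$ on $\cH_x$ that increase to the identity and satisfy $t_m\pi_x^nt_m^*=\pi^n_{x+m}$. Let $c_n$ be the Fourier coefficients of the Fej\'er kernel on the two-torus, and set $(K_n)_{xy}=c_n(x-y)\,\pi_x^nK_{xy}\pi^n_y$. Then $K_n$ is periodic, self-adjoint and of finite range, $\norm{K_n}\le\norm K$, $K_n\to K$ strongly, and $[K_n,V]\to[K,V]$ in $\cL^2$ for every voltage $V$. A bounded sequence of periodic operators that converges strongly, together with its adjoints, also converges strongly as left and right multipliers on $\cL^2$. Hence \eqref{eq:delta} passes from $K_n$ to $K$, and $\delta_\tau V$ converges in $\cL^2$, boundedly in $\tau$. It follows that
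\begin{equation}\label{eq:approx}
  \cB_n(V',V)\to\cB(V',V),\qquad \sum_y|T^n_{xy}-T_{xy}|\,|x-y|^2\to0 ,
\end{equation}
where the terms $y=x$ are omitted.

\begin{lemma}\label{lem:green}
(a) For a finite network with $S=e^{iK}$, the expression \eqref{eq:B} with $\Tr$ in place of $\cT$ equals $\sum_xV'_xI_x(V)$.
\\[1mm]
(b) For $K=K^*\in\cA$, a periodic voltage $u$ and any voltage $V$, $\cB(u,V)=L^{-2}\sum_{x\in C_L}u_xI_x(V)$.
\end{lemma}
\begin{proof}
For (a), write $u=V'$ and $u_\tau=S_\tau uS_\tau^*$. We have $\sum_xu_xI_x(V)=-\Tr(u\,\delta_1V)$. Let
\[
  q(\tau):=-\Tr(u\,\delta_\tau V)-\tfrac12\Tr(\delta_\tau u\,\delta_\tau V)=-\tfrac12\Tr\bigl((u+u_\tau)\,\delta_\tau V\bigr).
\]
We use $\partial_\tau u_\tau=i[K,u_\tau]$ and $\partial_\tau\delta_\tau V=iS_\tau[K,V]S_\tau^*=i[K,V]+i[K,\delta_\tau V]$. The diagonal blocks of $[K,V]$ vanish, so that $\Tr(u[K,V])=0$. Hence
\[
  q'(\tau)=-\tfrac i2\Tr\bigl([K,u_\tau]\,\delta_\tau V+u[K,\delta_\tau V]\bigr)=-\tfrac i2\Tr\bigl(K[\delta_\tau u,\delta_\tau V]\bigr),
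\]
and $q(0)=0$ gives (a). For $K_n$, all these operators are periodic and bounded, and the same computation holds with $\cT$. Then (b) follows from \eqref{eq:approx}.
\end{proof}

By (b), all currents of $V$ vanish if and only if $\cB(u,V)=0$ for all periodic $u$. Under (P), $\cB(u,u)=\frac12\norm{[S,u]}_2^2$ is positive definite on the finite-dimensional space of periodic voltages modulo constants. This gives the existence and uniqueness of $V_j$ and the second equality in \eqref{eq:sigma}. It also shows that (P) and $\sigma$ are stable under convergence of the form $\cB$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The cycloid law is a closed condition. By \eqref{eq:approx}, we may therefore assume that $K$ has finite range and that the $\cH_x$ have finite dimension. For $R\in L\mathbb N$, let $K^R$ be the restriction of $K$ to $\Lambda_R=[0,R)^2\cap\Z^2$, and let $S^R_\tau=e^{i\tau K^R}$. The exponential series gives, uniformly in $R$ and $\tau\in[0,1]$,
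\begin{equation}\label{eq:local}
  \norm{(S^R_\tau)_{xy}}+\norm{(S_\tau)_{xy}}\le Ce^{-|x-y|},\qquad \norm{(S^R_\tau-S_\tau)_{xy}}\le Ce^{-|x-y|-\dist(x,\Z^2\setminus\Lambda_R)} .
\end{equation}
We give the network $S^R_1$ the voltages $z_x=R^{-1}(V_1(x),V_2(x))=x/R+O(R^{-1})$, and we take $\Omega=(0,1)^2$. Since $I_x(V_j)=0$ in the infinite system, \eqref{eq:local} shows that the currents $I^R_x$ are exponentially small in $R$ for $z_x$ in a compact subset of $\Omega$. This is the first condition of \eqref{eq:macro}.

For the second one, let $V_i'(x)=R\,\omega_i(z_x)$. By Lemma~\ref{lem:green}(a), $\sum_xI^R_x\cdot\omega(z_x)=R^{-2}\sum_i\cB^R(V_i',V_i)$, where $\cB^R$ is \eqref{eq:B} for $K^R$ with $\Tr$. Since $\delta_\tau V'\,\delta_\tau V=[S_\tau,V'][S_\tau,V]^*$, the traces in \eqref{eq:B} are of the form
\begin{equation}\label{eq:blocks}
  \sum_{x,w,y}\Tr\bigl(M_{xw}(S_\tau)_{wy}(S_\tau)_{xy}^*\bigr)\,(V'_y-V'_w)(V_y-V_x),\qquad M\in\{1,K\},
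\end{equation}
possibly with $V$ and $V'$ exchanged. In the periodic case, $\cT$ is the same sum with $y\in C_L$, divided by $L^2$. By Taylor's formula,
\[
  V_i'(y)-V_i'(w)=\sum_k\partial_k\omega_i(y/R)\bigl(V_k(y)-V_k(w)\bigr)+O\bigl(|y-w|^2/R\bigr).
\]
We insert this in \eqref{eq:blocks}, use \eqref{eq:local} to replace $S^R_\tau$ by $S_\tau$ with a total error $O(R)$, and sum over the period cells. We obtain
\[
  R^{-2}\sum_i\cB^R(V'_i,V_i)\to\int_\Omega\sum_{i,k}\partial_k\omega_i\;\cB(V_k,V_i)=\int_\Omega\sigma^T:\nabla\omega .
\]
Theorem~\ref{thm:macro} concludes the proof.
\end{proof}

\section{Plateau transitions and random media}\label{sec:trans}
This section proves Corollary~\ref{cor:trans} and Theorem~\ref{thm:random}. Both use a spectral representation of $\cB$, which we derive first.

Assume (H). Left and right multiplication by $U$ are commuting unitaries on $\cL^2$. Let $m_{V',V}$ be their joint spectral measure for the vectors $[U,V']$ and $[U,V]$. For a smooth function $g$ on the circle, $g(U)\in\cA$, and $[g(U),V]$ is obtained from $[U,V]$ by the multiplier $(g(\lambda)-g(\lambda'))/(\lambda-\lambda')$. This is the Leibniz rule for Laurent polynomials, and it extends by approximation in $C^1$. For $K=k(U)$, with $k$ real and smooth near $\spec U$, we can thus perform the $\tau$-integral in \eqref{eq:B} and find
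\begin{equation}\label{eq:spectral}
  \cB(V',V)=\int\frac{b\bigl(k(\lambda)-k(\lambda')\bigr)}{|\lambda-\lambda'|^2}\,dm_{V',V}(\lambda,\lambda'),\qquad b(\theta):=1-\cos\theta-i(\theta-\sin\theta).
\end{equation}
The integrand is extended to the diagonal by continuity. The real and imaginary parts of $b$ give the symmetric and antisymmetric parts of $\cB$.

For large $|\mu|$, the function in \eqref{eq:KE} is $2\arctan(\eta/(\mu-E))$, which is smooth in $1/\mu$. Hence $K_{E,\eta}=k_{E,\eta}(U)$, with $k_{E,\eta}$ smooth near $\spec U$ and smooth in $(E,\eta)$. An operator commutes with \eqref{eq:S} if and only if it commutes with $U$, so that (P) holds.

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
(a) By \eqref{eq:spectral}, $\cB$ is continuous in $(E,\eta)$, and so is $\sigma$. Theorem~\ref{thm:main} gives the law. By Lemma~\ref{lem:cycloid}(c), $\sigma_H$ avoids $\frac12+\Z$ on $\{\sigma_L<1/\pi\}$, and its distance to $\Z$ tends to $0$ with $\sigma_L$. The remaining statements follow by continuity.

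(b) Let $E=\alpha_j$, and write $K_{E,\eta}=K'+2\pi Q$, with $Q=P_{\alpha_j}-P_{\alpha_0}$ and $K'=2\arctan(\eta(H-\alpha_j)^{-1})$. Since $b(\theta+2\pi q)=b(\theta)+b(2\pi q)$ for $q\in\Z$, \eqref{eq:spectral} gives $\cB=\cB'+\cB''$, where $\cB'$ and $\cB''$ are the forms of $K'$ and $2\pi Q$. As $e^{2\pi iQ}=1$, the form $\cB''$ is antisymmetric, and by Lemma~\ref{lem:green}(b) it vanishes when one argument is periodic. By \eqref{eq:proj}, $\cB''(V_1,V_2)=\cB''(X_1,X_2)=\Ch(Q)$.

On $\spec U$, the function defining $K'$ is bounded by $C\eta$ and has Lipschitz constant at most $C\eta$. Hence $\cB'(X_i,X_i)\le C\eta^2$, and $|\Im b|\le C\eta\,\Re b$ on the support of the measure in \eqref{eq:spectral}. By the Cauchy--Schwarz inequality, the antisymmetric part of $\cB'(V',V)$ is at most $C\eta\,\cB'(V',V')^{1/2}\cB'(V,V)^{1/2}$. For $\eta$ small, we therefore have
\[
  \cB'(V_i,V_i)=\cB'(X_i,V_i)\le2\,\cB'(X_i,X_i)^{1/2}\,\cB'(V_i,V_i)^{1/2},
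\]
where the equality holds by Lemma~\ref{lem:green}(b), since $e^{iK'}=S$. Thus $\cB'(V_i,V_i)\le C\eta^2$, and the antisymmetric part of $\cB'(V_1,V_2)$ is $O(\eta^3)$. This proves (b).

(c) By (a) and (b), $\nu$ is an integer. If $\nu\ne0$ and $\eta_0$ is small enough, then $\sigma_H(\cdot,\eta)$ takes a value in $\frac12+\Z$ between $\alpha_0$ and $\alpha_1$. At that energy, $\sigma_L\ge1/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The argument is the periodization method of stochastic homogenization \cite{Owhadi}. We write $\theta_x$ for the shifts on configurations, $\nabla$ for the lattice gradient, and $\norm{\nabla V}^2=L^{-2}\sum_{x\in C_L}|\nabla V(x)|^2$.

\emph{Step 1: uniform bounds.} Let $G=(H_\xi-\zeta)^{-1}$, with $\zeta$ in a compact set that avoids all the spectra. The Combes--Thomas estimate gives $\norm{G_{xy}}_{\rm HS}\le Ce^{-c|x-y|}$ uniformly in $\xi$; see \cite{GK} for the continuum. By the resolvent identity, $G_{xy}$ is continuous in $\xi$ for the product topology. The function $f_{E,\eta}$ extends holomorphically to a neighborhood of $[\alpha_0,+\infty]$ in the Riemann sphere and vanishes at infinity. Hence $K$ and $S_\tau-1$ are integrals of $G$ over a compact contour, and their blocks have the same two properties.

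We claim that, locally uniformly in $(E,\eta)$ and uniformly in $\xi$ and $L$,
\begin{equation}\label{eq:coercive}
  \cB^L(V,V)\ge c\norm{\nabla V}^2,\qquad |\cB^L(V',V)|\le C\norm{\nabla V'}\norm{\nabla V}.
\end{equation}
The upper bound follows from \eqref{eq:spectral} and the decay of $G$, and it also holds for the derivatives of $\cB^L$ in $(E,\eta)$. For the lower bound, $\cB^L(V,V)=2\eta^2\norm{[G,V]}_2^2$ with $\zeta=E+i\eta$. In case (i), we use $[H,V]=-(H-\zeta)[G,V](H-\zeta)$ and the nearest-neighbor blocks of $H_0$. In case (ii), $G_{xy}\ne0$ for adjacent cells, because the kernel of $G$ has a logarithmic singularity on the diagonal, and $\norm{G_{xy}}_{\rm HS}$ is bounded below by compactness. In particular, (H) holds, the norms $\norm{\nabla V_j^L}$ are bounded, and the $\sigma^L$ are locally Lipschitz in $(E,\eta)$, uniformly in $L$.

\emph{Step 2: convergence.} By the ergodic theorem, for almost every $\xi$, the uniform distribution on the translates $\theta_x\xi^L$, $x\in C_L$, converges weakly to $\mathbb P$. We fix such a $\xi$ and a pair $(E,\eta)$. For $e\in\R^2$ and a continuous function $g$ of the configuration, let $V_{e,g}(x)=e\cdot x+g(\theta_x\xi^L)$. We expand $\cB^L$ as in \eqref{eq:blocks} and write differences of $V$ as sums along lattice paths. By Step 1, there is a continuous $\R^2$-valued function $\beta_{e,g}$ of the configuration, independent of $L$, such that
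\[
  \cB^L(V_{e,g},V)=L^{-2}\sum_{x\in C_L}\beta_{e,g}(\theta_x\xi^L)\cdot\nabla V(x)\qquad\text{for every voltage }V .
\]
Since $\norm{\nabla V_j^L}$ is bounded, every subsequence has a further subsequence along which
\[
  L^{-2}\sum_{x\in C_L}\chi(\theta_x\xi^L)\,\nabla V_j^L(x)\to\mathbb E[\chi F_j]\qquad\text{for all continuous }\chi,
\]
with $F_j\in L^2(\mathbb P;\R^2)$. The field $F_j$ is curl-free and has mean $e_j$. By ergodicity, $F_j-e_j$ lies in the closure $\mathcal G$ of the gradients $\nabla g=(g\circ\theta_{e_k}-g)_{k=1,2}$ of continuous functions. Moreover, $\mathbb E[\beta_{0,g}\cdot F_j]=0$ for all $g$, since the currents of $V_j^L$ vanish. The form $(\nabla g,\nabla g')\mapsto\mathbb E[\beta_{0,g}\cdot\nabla g']$ is the limit of $\cB^L(V_{0,g},V_{0,g'})$, so that it is bounded and coercive on $\mathcal G$ by \eqref{eq:coercive}. These properties determine $F_j$ uniquely. Hence $\sigma^L_{ij}=\cB^L(X_i,V_j^L)$ converges to the deterministic limit $\sigma^\infty_{ij}:=\mathbb E[\beta_{e_i,0}\cdot F_j]$.

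\emph{Step 3: conclusion.} The limit is continuous by Step 1 and obeys the cycloid law by Theorem~\ref{thm:main}. The proof of Corollary~\ref{cor:trans}(a) uses only these two facts. Under the gap assumption, the Fermi projection of $H_0+sv_{\xi^L}$ at $\alpha_1$ is a contour integral of resolvents, so that its Chern number is continuous in $s\in[0,1]$. Being an integer, it equals that of $H_0$. The estimates of Corollary~\ref{cor:trans}(b) are uniform in $L$ and pass to $\sigma^\infty$. Thus $\sigma_H^\infty(\cdot,\eta)$ takes a value in $\frac12+\Z$ for $\eta$ small, and $\sigma_L^\infty\ge1/\pi$ at that energy.
\end{proof}

\end{document}
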